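\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{\hfill\qedsymbol\endtrivlist}
\numberwithin{equation}{section}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\row[1]{\mathbf{#1}}
\def\defterm#1{{\sl #1}\/}

\title{Pfaffian decomposition and $q$-Catalan Hankel Pfaffians:\\ a proof without summation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Tagawa and Zeng found the Pfaffian decomposition of a skew-symmetric
matrix built from the moments of the little $q$-Jacobi polynomials, and verified
it by summing a basic hypergeometric series.
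We prove the whole decomposition without summing any series.
The proof uses division of a polynomial by a linear factor, and the fact that a
skew-symmetric Hessenberg matrix is tridiagonal.
The product formulas for the $q$-Catalan Pfaffians follow, and so does the
decomposition of a bordered matrix considered by the same authors.
\end{abstract}

\section{Introduction}

Hankel determinants of Catalan numbers, and more generally of the moments
$\mu_n$ of classical orthogonal polynomials, factor into simple products
(see \cite{ITZ1}).
Ishikawa, Tagawa and Zeng \cite{ITZ} showed that the same can happen for
Pfaffians of the form
\begin{equation}
\Pf\bigl((q^{i-1}-q^{j-1})\mu_{i+j+r-2}\bigr)_{1\le i,j\le 2n}.
\label{eq:intro}
\end{equation}
Their main theorem is an explicit factorization $A={}^tV\,T\,V$ of the
underlying infinite matrix in the little $q$-Jacobi case.
The purpose of this paper is to give a short and elementary proof of it.

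\smallskip
We work over the field $K=\mathbb{Q}(a,b,q)$, so our identities survive any
specialization under which their terms are defined.
We write $[n]=\{1,\dots,n\}$.
The \defterm{$q$-shifted factorial} is $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$ for
$n\ge0$ and $(z;q)_n=1/(zq^n;q)_{-n}$ for $n<0$, and $(y,z;q)_n$ stands for
$(y;q)_n(z;q)_n$.
Only two of its properties are needed, both immediate from the definition:
\begin{align}
(z;q)_{m+n}&=(z;q)_m(zq^m;q)_n &&(m,n\in\mathbb{Z}),
\label{eq:split}\\
(q^{-n}/z;q)_n&=(-z)^{-n}q^{-n(n+1)/2}(zq;q)_n &&(n\ge0).
\label{eq:reverse}
\end{align}
The moments of the little $q$-Jacobi polynomials are
\[
\mu_n=\frac{(aq;q)_n}{(abq^2;q)_n}.
\]

The factorization is proved twice in \cite{ITZ}. Both proofs multiply out
${}^tV\,T\,V$ and evaluate the resulting sum. The first adjoins a companion
sum, proves by induction that the two sums agree, and splits their total into
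three ${}_6\phi_5$ series, which are summed by the $q$-Dougall formula.
The second uses creative telescoping.
The evaluation of \eqref{eq:intro}, whose $q=1$ case is essentially due to
Krattenthaler \cite[Theorem~6]{K}, has since been proved in other ways.
Guo, Ishikawa, Tagawa and Zeng \cite{GITZ} use a quadratic relation for
Askey--Wilson polynomials and a $q$-analogue of Watson's sum.
Ishikawa and Zeng \cite{IZ} use de Bruijn's formula and the $q$-Selberg integral.
Shen, Li and Yu \cite{SLY} use skew orthogonal polynomials.
To our knowledge these later proofs do not give the entries of $V$.

The approach of \cite{SLY} is the closest to ours. It rests on the fact that the
relevant skew-symmetric form is tridiagonal in a basis of classical orthogonal
polynomials. This is due to Adler, Forrester, Nagao and van Moerbeke \cite{AFNM},
and in the $q$-case to Forrester and Li \cite{FL}.
We also pass through this tridiagonal form, but we reach it without a weight
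function, a Pearson equation, an orthogonality relation or a formula for norms.
Instead we observe that the $i$th rows of $A$ and of $V$ are both a common
factor times a polynomial in $q^j$ of degree at most $i$.
Everything is then read off from the values of these polynomials at one point.

\smallskip
In Section~\ref{sec:decomposition} we give a criterion for a Pfaffian
decomposition which does not require the product to be multiplied out.
In Section~\ref{sec:statement} we state the theorem and deduce the Pfaffian
evaluations. In Section~\ref{sec:proof} we check the criterion, and obtain the
second decomposition of \cite{ITZ} as a byproduct.
No result of the papers cited above is used in the proofs.

\section{A criterion for Pfaffian decomposition}
\label{sec:decomposition}

Let $A=(a^i_j)_{i,j\ge1}$ be a skew-symmetric matrix over $K$.
Upper indices label rows, and we write $\row a^i=(a^i_j)_{j\ge1}$ for the $i$th
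row; other rows are denoted in the same way.
For two rows $\row u$ and $\row w$ we put
\[
\row u\wedge\row w=(u_iw_j-w_iu_j)_{i,j\ge1}.
\]
Let $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Following \cite{ITZ}, we call $A={}^tV\,T\,V$ a \defterm{Pfaffian decomposition}
if $T=\bigoplus_{k\ge1}t_{2k-1}J_2$ with all $t_{2k-1}\neq0$, and $V$ is block
upper triangular with all diagonal blocks equal to $J_2$.
In terms of the rows of $V$ the equation reads
\begin{equation}
A=\sum_{k\ge1}t_{2k-1}\,\row v^{2k-1}\wedge\row v^{2k}.
\label{eq:wedge}
\end{equation}
By triangularity, each entry of the infinite sums and matrix products below
involves only finitely many nonzero terms.

\begin{theorem}
\label{th:criterion}
Let $\row o^0,\row o^1,\dots$ be rows such that
\begin{equation}
o^i_1=\dots=o^i_i=0,\qquad o^i_{i+1}=1.
\label{eq:o-start}
\end{equation}
Let $W_i$ be the span of $\row o^0,\dots,\row o^i$, with $W_{-1}=0$, and let
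$t_1,t_2,\dots$ be nonzero scalars.
\begin{enumerate}
\item[(i)]
If the skew-symmetric matrix $A$ satisfies
\begin{equation}
\row a^i\equiv t_i\,\row o^i \pmod{W_{i-1}}\qquad(i\ge1),
\label{eq:a-cong}
\end{equation}
then
\begin{equation}
A=\sum_{i\ge1}t_i\,\row o^{i-1}\wedge\row o^i.
\label{eq:tridiagonal}
\end{equation}
\item[(ii)]
Suppose in addition that the rows $\row e^i$ $(i\ge2)$ satisfy
\begin{gather}
\row e^i\equiv\frac{t_i}{t_{i-1}}\,\row o^i \pmod{W_{i-1}},
\label{eq:e-cong}\\
e^i_1=\dots=e^i_{i-2}=0,\qquad e^i_{i-1}=-1,\qquad e^i_i=0.
\label{eq:e-start}
\end{gather}
Let $V$ have the rows $\row o^1,\row e^2,\row o^3,\row e^4,\dots$, and let
$T=\bigoplus_{k\ge1}t_{2k-1}J_2$.
Then $A={}^tV\,T\,V$ is a Pfaffian decomposition.
\end{enumerate}
\end{theorem}

Part (i) is a form of the reduction to tridiagonal shape by a triangular
congruence, which is familiar in numerical linear algebra (see \cite{W}).

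\begin{demo}{Proof}
(i) The matrix $O$ with rows $\row o^0,\row o^1,\dots$ is upper unitriangular.
Condition \eqref{eq:a-cong} says that $A=MO$, where $M$ has $t_1,t_2,\dots$ on
its superdiagonal and zeros above it. Put
\[
B={}^tO^{-1}A\,O^{-1}={}^tO^{-1}M.
\]
Each row of $B$ is the corresponding row of $M$ plus a combination of earlier
rows of $M$. So $B$ too has $t_1,t_2,\dots$ on its superdiagonal and zeros above
it. But $B$ is skew-symmetric, so its only other nonzero entries are
$-t_1,-t_2,\dots$ on the subdiagonal.
Now $A={}^tO\,B\,O$ is \eqref{eq:tridiagonal}.

(ii) By \eqref{eq:e-cong} we can write $\row e^i=\sum_{k=0}^ic_k\row o^k$ with
$c_i=t_i/t_{i-1}$. If $k$ is the least index with $c_k\ne0$, then the first
nonzero entry of $\row e^i$ is $e^i_{k+1}=c_k$. Hence \eqref{eq:e-start} gives
\[
\row e^i=-\row o^{i-2}+c_{i-1}\row o^{i-1}+\frac{t_i}{t_{i-1}}\,\row o^i.
\]
Since $\row o^{i-1}\wedge\row o^{i-1}=0$, it follows that
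\begin{equation}
t_{i-1}\,\row o^{i-1}\wedge\row e^i
=t_{i-1}\,\row o^{i-2}\wedge\row o^{i-1}+t_i\,\row o^{i-1}\wedge\row o^i.
\label{eq:pair}
\end{equation}
Adding these equations for $i=2,4,6,\dots$ and using \eqref{eq:tridiagonal},
we get \eqref{eq:wedge}.
The shape of $V$ follows from \eqref{eq:o-start} and \eqref{eq:e-start}.
\end{demo}

For a sequence $I$ of indices, let $A_I$ be the submatrix whose rows and columns
are indexed by $I$ in the given order.
The next proposition is contained in \cite[Theorem~2.2]{ITZ};
we include a proof for completeness.

\begin{prop}
\label{prop:subpfaffian}
If $A={}^tV\,T\,V$ is a Pfaffian decomposition and $m,n\ge1$, then
$\Pf A_{[2n]}=t_1t_3\cdots t_{2n-1}$ and
\[
\Pf A_{[2n-1],m}=v^{2n-1}_m\Pf A_{[2n]},\qquad
\Pf A_{[2n-2],2n,m}=v^{2n}_m\Pf A_{[2n]}.
\]
In particular, $T$ and $V$ are determined by $A$.
\end{prop}

\begin{demo}{Proof}
Let $I=(1,\dots,2n-2,l,m)$ with $l\in\{2n-1,2n\}$.
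For $k>n$ the rows $\row v^{2k-1}$ and $\row v^{2k}$ vanish at every index of $I$
except possibly $m$, so the $k$th term of \eqref{eq:wedge} contributes nothing
to $A_I$. Thus $A_I={}^tU\,T_{[2n]}\,U$, where $U$ is the submatrix of $V$ with
rows $[2n]$ and columns $I$. As $U$ is block triangular,
\[
\Pf A_I=\det U\cdot\Pf T_{[2n]}
=(v^{2n-1}_lv^{2n}_m-v^{2n}_lv^{2n-1}_m)\,t_1t_3\cdots t_{2n-1}.
\]
The expression in parentheses is $v^{2n-1}_m$ for $l=2n-1$ and $v^{2n}_m$ for
$l=2n$. It equals $1$ for $(l,m)=(2n-1,2n)$.
\end{demo}

\section{The $q$-Catalan Hankel Pfaffians}
\label{sec:statement}

Fix an integer $r$. From now on $A=(a^i_j)_{i,j\ge1}$ is the matrix with entries
\[
a^i_j=(q^{i-1}-q^{j-1})\frac{(aq;q)_{i+j+r-2}}{(abq^2;q)_{i+j+r-2}}.
\]
For $j\ge1$ we put
\begin{align*}
t_i&=a^{i-1}q^{(i-1)(i+r)}
\frac{(q;q)_i(aq;q)_{i+r}(bq;q)_{i-1}}{(abq^2;q)_{2i+r-1}(abq^{i+r};q)_{i-1}}
&&(i\ge0),\\
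o^i_j&=\frac{(q^{j-i};q)_i}{(q;q)_i}\cdot
\frac{(aq^{i+r+1};q)_{j-i-1}}{(abq^{2i+r+1};q)_{j-i-1}}
&&(i\ge0),\\
e^i_j&=q\,\frac{(1-q^{j-i})(q^{j-i+2};q)_{i-2}}{(q;q)_{i-1}}\cdot
\frac{(aq^{i+r};q)_{j-i}\,f(i,j,r)}{(1-abq^{2i+r-3})(abq^{2i+r-1};q)_{j-i+1}}
&&(i\ge1),
\end{align*}
where
\begin{align*}
f(i,j,r)={}&\frac{(1-q^{i-1})(1-aq^{i+r-1})(1-abq^{i+j+r-2})}{1-q}\\
&+aq^{2i+r-3}(1-b)(1-q^{j-i+1}).
\end{align*}
The following is the main theorem of \cite{ITZ}.

\begin{theorem}[{\cite[Theorem~3.1]{ITZ}}]
\label{th:main}
Let $V=(v^i_j)_{i,j\ge1}$, where $v^i_j=o^i_j$ for odd $i$ and $v^i_j=e^i_j$ for
even $i$, and let $T=\bigoplus_{k\ge1}t_{2k-1}J_2$. Then
\[
A={}^tV\,T\,V
\]
is the Pfaffian decomposition of $A$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~3.2]{ITZ}}]
\label{cor:main}
For $m,n\ge1$ we have
\begin{equation}
\Pf A_{[2n]}=a^{n(n-1)}q^{n(n-1)(4n+1)/3+n(n-1)r}
\prod_{k=1}^n\frac{(q;q)_{2k-1}(aq;q)_{2k+r-1}(bq;q)_{2k-2}}
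{(abq^2;q)_{2(k+n)+r-3}},
\label{eq:pf}
\end{equation}
and
\[
\Pf A_{[2n-1],m}=o^{2n-1}_m\Pf A_{[2n]},\qquad
\Pf A_{[2n-2],2n,m}=e^{2n}_m\Pf A_{[2n]}.
\]
\end{corollary}

\begin{demo}{Proof}
By Theorem~\ref{th:main} and Proposition~\ref{prop:subpfaffian}, it remains only
to simplify $t_1t_3\cdots t_{2n-1}$. Put $D_k=(abq^2;q)_{2k+r-3}$.
By \eqref{eq:split}, the denominator in the definition of $t_{2k-1}$ is
$D_{2k}D_{2k-1}/D_k$, and the product of these over $k\in[n]$ is
$D_{n+1}\cdots D_{2n}$. The exponents of $a$ and $q$ come from
$\sum_{k=1}^n(2k-2)=n(n-1)$ and
$\sum_{k=1}^n(2k-2)(2k-1)=n(n-1)(4n+1)/3$.
\end{demo}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We check the hypotheses of Theorem~\ref{th:criterion}.
By \eqref{eq:split}, the substitution $a\mapsto aq^r$ turns the quantities
$a^i_j$, $t_i$, $o^i_j$, $e^i_j$ for $r=0$ into the quantities
$a^i_j/\mu_r$, $t_i/\mu_r$, $o^i_j$, $e^i_j$ for general $r$.
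So we may take $r=0$.

The factor $(q^{j-i};q)_i$ vanishes for $1\le j\le i$ and equals $(q;q)_i$ for
$j=i+1$, which gives \eqref{eq:o-start}.
For $i\ge2$, the factor $(1-q^{j-i})(q^{j-i+2};q)_{i-2}$ vanishes for
$1\le j\le i-2$ and for $j=i$.
For $j=i-1$ the second term of $f$ vanishes and we are left with
$e^i_{i-1}=q(1-q^{-1})/(1-q)=-1$. This gives \eqref{eq:e-start}.

It remains to prove the congruences \eqref{eq:a-cong} and \eqref{eq:e-cong}.
For $i\ge0$ and $P\in K[x]$, define the row
\[
\Phi_i(P)=\left(\frac{(aq;q)_{j-1}}{(abq^2;q)_{i+j-2}}\,P(q^j)\right)_{j\ge1}.
\]
By \eqref{eq:split}, all three kinds of rows have this form:
\[
\row o^i=\Phi_i(P_i)\ \ (i\ge0),\qquad
\row a^i=\Phi_i(Q_i)\ \ (i\ge1),\qquad
\row e^i=\Phi_i(R_i)\ \ (i\ge2),
\]
where
\begin{align*}
P_i(x)&=\frac{(abq^2;q)_{2i-1}}{(q,aq;q)_i}\,(xq^{-i};q)_i,\\
Q_i(x)&=q^{i-1}(1-xq^{-i})(ax;q)_{i-1},\\
R_i(x)&=\frac{q\,(abq^2;q)_{2i-3}}{(1-abq^{2i-3})(q,aq;q)_{i-1}}\,
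(1-xq^{-i})(xq^{2-i};q)_{i-2}\,F_i(x),
\end{align*}
and $F_i(x)$ is the linear polynomial obtained from $f(i,j,0)$ by writing $x$
for $q^j$. Each of $P_i$, $Q_i$, $R_i$ has degree at most $i$.

\begin{lemma}
\label{lem:division}
Let $i\ge0$ and $\xi_i=q^{1-i}/(ab)$. If $\deg P\le i$, then
\[
\Phi_i(P)\equiv\frac{P(\xi_i)}{P_i(\xi_i)}\,\row o^i\pmod{W_{i-1}}.
\]
\end{lemma}

\begin{demo}{Proof}
Note that $P_i(\xi_i)\ne0$, and put $c=P(\xi_i)/P_i(\xi_i)$.
We use induction on $i$. If $i=0$, then $P=cP_0$ and there is nothing to prove.
If $i\ge1$, then $P-cP_i$ vanishes at $\xi_i$, so it equals
$(1-abq^{i-1}x)\widetilde P(x)$ with $\deg\widetilde P\le i-1$.
At $x=q^j$ the linear factor cancels the last factor of $(abq^2;q)_{i+j-2}$.
Hence $\Phi_i(P)-c\,\row o^i=\Phi_{i-1}(\widetilde P)$, and this row lies in
$W_{i-1}$ by induction.
\end{demo}

Thus only two values have to be computed.
First, applying \eqref{eq:reverse} with $n=i-1$ to $z=b$ and to $z=abq^{i-1}$,
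we get
\begin{align*}
\frac{Q_i(\xi_i)}{P_i(\xi_i)}
&=\frac{q^{i-1}(q,aq;q)_i}{(abq^2;q)_{2i-1}}\cdot
\frac{(q^{1-i}/b;q)_{i-1}}{(q^{2-2i}/(ab);q)_{i-1}}\\
&=\frac{q^{i-1}(q,aq;q)_i}{(abq^2;q)_{2i-1}}\cdot
\frac{(aq^{i-1})^{i-1}(bq;q)_{i-1}}{(abq^i;q)_{i-1}}=t_i.
\end{align*}
This proves \eqref{eq:a-cong}.
Second, with $y=q^{i-1}$ we have
\[
-bq\,F_i(\xi_i)=b(1-y)(1-ay)+(1-b)(1-aby^2)=(1-by)(1-aby)
\]
and $1-\xi_iq^{1-i}=-(1-aby^2)/(aby^2)$. Therefore
\begin{align}
\frac{R_i(\xi_i)}{P_i(\xi_i)}
&=\frac{q(1-q^i)(1-aq^i)}{(1-abq^{2i-3})(1-abq^{2i-1})(1-abq^{2i})}\cdot
\frac{F_i(\xi_i)}{1-\xi_iq^{1-i}}
\nonumber\\
&=\frac{aq^{2i-2}(1-q^i)(1-aq^i)(1-bq^{i-1})(1-abq^{i-1})}{(abq^{2i-3};q)_4}
=\frac{t_i}{t_{i-1}}.
\label{eq:ratio}
\end{align}
This proves \eqref{eq:e-cong}, and Theorem~\ref{th:main} follows from
Theorem~\ref{th:criterion}.\hfill\qedsymbol

\begin{remark}
The evaluation \eqref{eq:pf} needs only the first of the two values, and does
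not involve $f$. Indeed, in the proof of Theorem~\ref{th:criterion}(i) the matrix
$O$ is unitriangular, so $\Pf A_{[2n]}=\Pf B_{[2n]}=t_1t_3\cdots t_{2n-1}$.
\end{remark}

The terms of \eqref{eq:tridiagonal} can also be paired in the other way, provided
we add one term at the beginning. This accounts for the companion sum of
\cite{ITZ} and for the decomposition attached to it.
Let $r$ be arbitrary, and extend $A$ to a skew-symmetric matrix
$\widetilde A=(a^i_j)_{i,j\ge0}$ by
\[
a^0_j=\frac{(1-abq^{r-1})(aq;q)_{j+r-1}}{aq^r(1-b)(abq^2;q)_{j+r-2}}
\qquad(j\ge1).
\]
Give the rows $\row o^i$ and $\row e^i$ an entry in column $0$, as the shape of a
Pfaffian decomposition requires: $e^1_0=-1$, and all the other new entries are $0$.

\begin{theorem}[{\cite[Theorem~4.3]{ITZ}}]
Let $\widetilde V$ have the rows $\row o^0,\row e^1,\row o^2,\row e^3,\dots$, and
let $\widetilde T=\bigoplus_{k\ge0}t_{2k}J_2$.
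Then $\widetilde A={}^t\widetilde V\,\widetilde T\,\widetilde V$ is the Pfaffian
decomposition of $\widetilde A$.
\end{theorem}

\begin{demo}{Proof}
Put $\row o^{-1}=(1,0,0,\dots)$, with the $1$ in column $0$.
By \eqref{eq:split} we have $a^0_j=t_0o^0_j$, so \eqref{eq:tridiagonal} extends to
\[
\widetilde A=\sum_{i\ge0}t_i\,\row o^{i-1}\wedge\row o^i.
\]
We claim that $e^1_j=(t_1/t_0)o^1_j$ for $j\ge1$; as before we may take $r=0$.
Since $F_1(x)=aq^{-1}(1-b)(1-x)$ and $(xq;q)_{-1}=1/(1-x)$, the formula for $R_i$
with $i=1$ gives a constant multiple of $P_1$.
The constant is $t_1/t_0$ by the computation \eqref{eq:ratio}, which remains valid
for $i=1$. This proves the claim.
Thus $\row e^1=-\row o^{-1}+(t_1/t_0)\row o^1$, and \eqref{eq:pair} holds for
$i=1$ as well. Adding the equations \eqref{eq:pair} for $i=1,3,5,\dots$ gives
$\widetilde A=\sum_{k\ge0}t_{2k}\,\row o^{2k}\wedge\row e^{2k+1}$.
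The shape of $\widetilde V$ follows from \eqref{eq:o-start}, \eqref{eq:e-start}
and the expression for $\row e^1$.
\end{demo}

\begin{thebibliography}{9}

\bibitem{AFNM}
M.~Adler, P.~J.~Forrester, T.~Nagao and P.~van Moerbeke,
``Classical skew orthogonal polynomials and random matrices'',
{\sl J. Stat. Phys.} {\bf 99} (2000), 141--170.

\bibitem{FL}
P.~J.~Forrester and S.-H.~Li,
``Classical discrete symplectic ensembles on the linear and exponential lattice:
skew orthogonal polynomials and correlation functions'',
arXiv:1902.09042.

\bibitem{GITZ}
V.~J.~W.~Guo, M.~Ishikawa, H.~Tagawa and J.~Zeng,
``A quadratic formula for basic hypergeometric series related to Askey--Wilson
polynomials'', arXiv:1212.1887.

\bibitem{ITZ1}
M.~Ishikawa, H.~Tagawa and J.~Zeng,
``A $q$-analogue of Catalan Hankel determinants'',
{\sl RIMS K\^oky\^uroku Bessatsu} {\bf B11} (2009), 19--42.

\bibitem{ITZ}
M.~Ishikawa, H.~Tagawa and J.~Zeng,
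``Pfaffian decomposition and a Pfaffian analogue of $q$-Catalan Hankel
determinants'',
{\sl J. Combin. Theory Ser. A} {\bf 120} (2013), 1263--1284.
Theorem numbers refer to arXiv:1011.5941.

\bibitem{IZ}
M.~Ishikawa and J.~Zeng,
``Minor summation formulas for hyperpfaffians and Selberg integrals'',
arXiv:2008.09776.

\bibitem{K}
C.~Krattenthaler,
``Evaluations of some determinants of matrices related to the Pascal triangle'',
{\sl S\'em. Lothar. Combin.} {\bf 47} (2002), Article B47g.

\bibitem{SLY}
B.-J.~Shen, S.-H.~Li and G.-F.~Yu,
``Evaluations of certain Catalan-Hankel Pfaffians via classical skew orthogonal
polynomials'', arXiv:2102.00388.

\bibitem{W}
M.~Wimmer,
``Efficient numerical computation of the Pfaffian for dense and banded
skew-symmetric matrices'', arXiv:1102.3440.

\end{thebibliography}
\end{document}
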